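\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
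\newcommand{\id}{\mathrm{id}}
\newcommand{\dq}{/\!\!/}

\begin{document}

\title{Good reduction for spectral categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth and proper dg category over $\mathbb{Q}$ is an admissible subcategory of the rationalization of a smooth and proper spectral category if and only if its noncommutative motive is a direct summand of the motive of such a rationalization. The same criterion holds for every finite localization of commutative ring spectra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homotopy theory of spectral categories \cite{Tab} \cite{BGT} makes it possible to do non-commutative algebraic geometry over the sphere spectrum $\mathbb{S}$. In this geometry a smooth and proper spectral category $\cd$ is a smooth family over the initial base, and its generic fiber is the dg category $\cd\otimes\mathbb{Q}$. A basic question is the following: {\em which dg categories occur in such generic fibers?}

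\vspace{0.1cm}

This is a problem of good reduction. It makes sense for any localization $R\to R'$ of commutative ring spectra, and two bodies of work bear on it.

The first concerns degenerations. A smooth and proper dg category spreads out over a dense open subset of the base \cite{Toen}. Mathew \cite{Mathew} showed that lifts to the sphere have strong Hodge-theoretic consequences. At the remaining points of the base, Kuznetsov \cite{Kuz} and Kuznetsov--Shinder \cite{KS} constructed smooth categorical models for certain degenerations of varieties, notably nodal ones. Their constructions use the geometry of the singularities.

The second concerns finiteness obstructions. Over a field, Efimov \cite{Efimov} proved that a dg category of finite type is a quotient of a proper category with a full exceptional collection precisely when the class of its diagonal in $K_0$ is a sum of external products.

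\vspace{0.1cm}

We show that good reduction, in the following weak sense, is also decided by the class of the diagonal. We say that a smooth and proper $R'$-linear category $\ca$ has {\em weak good reduction} over $R$ if it is an admissible subcategory of $\cd\otimes_RR'$ for some smooth and proper $R$-linear category $\cd$. We write $U(\ca)$ for the non-commutative Chow motive of $\ca$, with integral coefficients (\ref{motive}).

\begin{theorem*}[\ref{main}]
Let $R\to R'$ be a finite localization of commutative ring spectra, for instance $\mathbb{S}\to\mathbb{Q}$. A smooth and proper $R'$-linear category $\ca$ has weak good reduction over $R$ if and only if $U(\ca)$ is a direct summand of $U(\cs\otimes_RR')$ for some smooth and proper $R$-linear category $\cs$. In that case one can choose $\cd$ with a finite semi-orthogonal decomposition into copies of $\cs$ and of $\Perf(R)$.
\end{theorem*}

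Thus weak good reduction depends only on the motive, and no model of $\ca$ has to be given in advance. For example, a variety over $\mathbb{Q}$ whose integral Chow motive is a sum of Lefschetz motives has weak good reduction over the sphere, whatever its bad primes are (\ref{tate}). A pointed curve has weak good reduction over a Dedekind ring as soon as its Jacobian has good reduction (\ref{curves}).

We deduce the theorem from a statement about all categories of finite type (\ref{quotient}). Its special case in which $R=R'$ is a field and $\cs=\Perf(R)$ is contained in Efimov's theorem. The idea of locating the obstruction in the class of the diagonal is his, and so is the idea of presenting cell complexes as quotients of glued categories. We carry these ideas out with cells defined over $R$ and indexed by bimodules over $\cs$, and we remove retracts by Mather's mapping torus trick \cite{Mather}.

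The result falls short of a complete answer to the opening question in two respects. It realizes $\ca$ as a component of a generic fiber, not as the whole fiber. It also leaves open which motives extend. In particular, we do not prove that the generic fiber of every smooth and proper $\mathbb{Z}$-linear category has weak good reduction over $\mathbb{S}$.

\section{Preliminaries}

All constructions are derived. We fix a commutative ring spectrum $R$, and by an {\em algebra} we mean an associative $R$-algebra. Modules are right modules. The diagonal bimodule of an algebra $A$ is denoted by $\Delta_A$.

\begin{notation}
We denote by $\Cat_R$ the $\infty$-category of small, idempotent complete, stable $R$-linear $\infty$-categories. Its objects are called {\em categories} and its morphisms {\em functors}. For $R=\mathbb{S}$ this is the Morita homotopy theory of spectral categories \cite{BGT}.
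\end{notation}

An algebra is {\em proper} if it is perfect over $R$, and {\em smooth} if its diagonal is a perfect bimodule. A category is of {\em finite type} if it is a compact object of $\Cat_R$; it is then of the form $\Perf(A)$. A functor $q:\cd\to\cc$ is a {\em quotient} if it identifies $\cc$ with the idempotent completion of $\cd/\ker(q)$.

We will use the following standard facts.
\begin{itemize}
\item[P1)] A functor $\Perf(A)\to\ce$ is the same as an object $x\in\ce$ together with an algebra map $A\to\End(x)$. The functor $\Perf$ preserves filtered colimits. See \cite[\S4.8.5]{HA} and \cite[\S3]{AG}.
\item[P2)] The dualizable objects of $\Cat_R$ are the categories $\Perf(\Sigma)$ with $\Sigma$ smooth and proper. They are of finite type, and $\Fun(\Perf(\Sigma),-)\simeq\Perf(\Sigma^{op})\otimes_R-$. Every functor between two of them has both adjoints. See \cite[\S3]{BGT} and \cite[\S3]{AG}.
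\item[P3)] Quotients are stable under composition and under tensor product with any category. If $q$ is a quotient, every morphism $q(x)\to q(y)$ has the form $q(a)q(w)^{-1}$ for a diagram $x\xleftarrow{w}h\xrightarrow{a}y$. See \cite{Neeman} and \cite[\S5]{BGT}.
\item[P4)] Let $\ct$ be a full stable subcategory of $\cc$, closed under equivalences, such that every object of $\cc$ is a retract of an object of $\ct$. Then $x\in\cc$ belongs to $\ct$ if and only if $[x]$ lies in the image of $K_0(\ct)\to K_0(\cc)$. This is \cite[2.1]{Thomason}.
\end{itemize}

\begin{definition}
A map $R\to R'$ of commutative ring spectra is a {\em finite localization} if $\Perf(R)\to\Perf(R')$ is a quotient.
\end{definition}

Examples are $\mathbb{S}\to\mathbb{Q}$, the map from a domain to its field of fractions, and the chromatic localizations $\mathbb{S}_{(p)}\to L_n^f\mathbb{S}_{(p)}$. We fix a finite localization from now on. Since $R'\otimes_RR'\simeq R'$, modules, bimodules and tensor products of $R'$-algebras may be taken over $R$ or over $R'$ indifferently.

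\begin{definition}\label{motive}
The category of {\em non-commutative Chow motives} over $R'$ is the idempotent completion of the following category. Its objects are the symbols $U(\Perf(A))$, with $A$ smooth and proper over $R'$. Its morphisms from $U(\Perf(A))$ to $U(\Perf(B))$ are the elements of $K_0(A^{op}\otimes_{R'}B)$. Composition is given by the tensor product of bimodules.
\end{definition}

\begin{definition}\label{factors}
Let $A$ be an $R'$-algebra which is smooth over $R'$, and let $\Sigma$ be a smooth and proper $R$-algebra. The diagonal class of $A$ {\em factors through} $\Sigma$ if there are a perfect $A$-$\Sigma$-bimodule $Q$ and a perfect $\Sigma$-$A$-bimodule $P$ such that
$$[\Delta_A]=[Q\otimes_\Sigma P]\quad\text{in }K_0(A^{op}\otimes_RA)\,.$$
\end{definition}

\begin{remark}\label{summand}
Every element of $K_0$ of a stable category is the class of an object. Hence, when $A$ is also proper over $R'$, the condition of definition~\ref{factors} says exactly that $U(\Perf(A))$ is a direct summand of $U(\Perf(\Sigma\otimes_RR'))$.
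\end{remark}

\section{Cell attachments}

In this section we study the operation of killing a map of bimodules. We fix a smooth and proper algebra $\Lambda$. A {\em $\Lambda$-ring} is an algebra $C$ together with an algebra map $\Lambda\to C$.

\begin{definition}
Let $C$ be an algebra and $\alpha:N\to C$ a map of $C$-bimodules. We denote by $C\dq\alpha$ the pushout of algebras
$$
\xymatrix{
T_C(N)\ar[r]^-{\alpha}\ar[d]_0 & C\ar[d]\\
C\ar[r] & C\dq\alpha\,,
}
$$
where $T_C(N)$ is the tensor algebra.
\end{definition}

An extension of an algebra map $C\to E$ to $C\dq\alpha$ is thus the same as a null-homotopy of the $C$-bimodule map $N\to C\to E$. Notice that $T_C(N)$ itself is obtained by killing the zero map $N[-1]\to C$.

\begin{definition}
Let $C$ be a $\Lambda$-ring. A $C$-bimodule is {\em induced} if it is equivalent to $C\otimes_\Lambda M\otimes_\Lambda C$ for a perfect $\Lambda$-bimodule $M$. It is {\em cellular} if it is a finite iterated extension of induced bimodules. We denote by $\ct(C)$ the stable category of cellular bimodules.
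\end{definition}

We do {\em not} close $\ct(C)$ under retracts.

\begin{remark}\label{functorial}
Let $f,g:C\to C'$ be maps of $\Lambda$-rings. Extension of scalars along $f$ on the left and $g$ on the right preserves induced bimodules. Hence it sends $\ct(C)$ to $\ct(C')$.
\end{remark}

\begin{lemma}\label{steps}
Let $\alpha:N\to C$ be a bimodule map with $N$ cellular. Then $C\to C\dq\alpha$ is a finite composite of maps $C_i\to C_i\dq\alpha_i$, where the source of each $\alpha_i$ is induced.
\end{lemma}
\begin{proof}
We use induction on the length of $N$. Choose a cofiber sequence $N'\to N\to N''$, with $N'$ induced and $N''$ of smaller length, and put $C_1=C\dq(\alpha|_{N'})$. The canonical null-homotopy on $N'$ gives a $C$-bimodule map $N''\to C_1$. Let $\beta:C_1\otimes_CN''\otimes_CC_1\to C_1$ be its adjoint.

For an algebra map $C\to E$, a null-homotopy of $N\to E$ consists of a null-homotopy on $N'$ and a null-homotopy of the resulting map $N''\to E$. Therefore $C\dq\alpha\simeq C_1\dq\beta$. The source of $\beta$ is cellular of smaller length, so the induction hypothesis applies.
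\end{proof}

\begin{lemma}\label{diagonal}
Let $\alpha:N\to C$ be a bimodule map and $C'=C\dq\alpha$. There is a cofiber sequence of $C'$-bimodules
$$C'\otimes_CN[1]\otimes_CC'\longrightarrow C'\otimes_C\Delta_C\otimes_CC'\longrightarrow\Delta_{C'}\,.$$
In particular, if $\Delta_C$ and $N$ are cellular (resp.\ perfect), then so is $\Delta_{C'}$.
\end{lemma}
\begin{proof}
The cotangent complex of an associative algebra is the fiber of its multiplication map \cite[7.3.5.1]{HA}. By transitivity, the relative cotangent complex $L_{C'/C}$ is the fiber of $C'\otimes_CC'\to C'$.

For a $C'$-bimodule $W$, a map $L_{C'/C}\to W$ is a section under $C$ of the trivial square-zero extension $C'\oplus W\to C'$. By the universal property of $C'$, this is a null-homotopy of the zero map $N\to W$, that is, a $C$-bimodule map $N[1]\to W$. Hence $L_{C'/C}\simeq C'\otimes_CN[1]\otimes_CC'$.
\end{proof}

\begin{definition}
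Put $\Lambda'=\Lambda\otimes_RR'$. A {\em finite complex} is a $\Lambda$-ring obtained from $\Lambda'$ by finitely many operations $C\mapsto C\dq\alpha$, where the source of $\alpha$ is cellular.
\end{definition}

\begin{remark}\label{cellular}
The bimodule $\Delta_{\Lambda'}\simeq\Lambda'\otimes_\Lambda\Delta_\Lambda\otimes_\Lambda\Lambda'$ is induced, because $\Lambda$ is smooth. By lemma~\ref{diagonal}, the diagonal of every finite complex is cellular.
\end{remark}

\begin{lemma}\label{retract}
Let $A$ be a $\Lambda$-ring which is an $R'$-algebra, and suppose that $\Perf(A)$ is of finite type over $R'$. Then $A$ is a retract, as a $\Lambda$-ring, of a finite complex. Moreover, $A$ is smooth over $R'$.
\end{lemma}
\begin{proof}
By P1), the space of algebra maps $A\to E$ is the fiber, over the object $E$, of the evaluation map from the space of functors $\Perf(A)\to\Perf(E)$ to the space of objects of $\Perf(E)$. Both spaces commute with filtered colimits in the $R'$-algebra $E$. Hence $A$ is a compact $R'$-algebra. The same holds for $\Lambda'$ by P2), and so $A$ is compact among $R'$-algebras under $\Lambda'$.

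By the small object argument, $A$ is a cell complex relative to $\Lambda'$. Each cell is attached by killing a map $(C\otimes_RC)[n]\to C$, whose source is induced from $(\Lambda\otimes_R\Lambda)[n]$. Thus $A$ is the filtered colimit of its finite subcomplexes, and its identity factors through one of them, say $C$.

Finally, $\Delta_A$ is a retract of $A\otimes_C\Delta_C\otimes_CA$, which is perfect by remark~\ref{cellular}.
\end{proof}

\section{Glued categories}

In this section we show that every cell attachment can be realized by a gluing followed by a quotient. The gluing takes place over $R$, even when the attaching map is defined only over $R'$. We write $\cl=\Perf(\Lambda)$.

\begin{lemma}\label{gluing}
Let $\cd$ be a smooth and proper category and $k:\cl\to\cd$ a functor. There is a smooth and proper category $\cd_k$ with the following properties:
\begin{itemize}
\item[G1)] it has a semi-orthogonal decomposition with components $\cl$ and $\cd$;
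\item[G2)] a functor $\cd_k\to\ce$ is the same as a functor $F:\cd\to\ce$, a functor $s:\cl\to\ce$ and a natural transformation $s\to Fk$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\cd=\Perf(D)$. By P2), the functor $k$ is given by a perfect $\Lambda$-$D$-bimodule $K$. Its dual $K^\vee=\Hom_D(K,D)$ is a perfect $D$-$\Lambda$-bimodule, which we regard as a bimodule over $\Lambda\times D$. Its tensor square vanishes, and so
$$T=T_{\Lambda\times D}(K^\vee)$$
is a triangular matrix algebra. It is proper, it is smooth by lemma~\ref{diagonal}, and $\cd_k=\Perf(T)$ satisfies G1).

By P1), a functor $\cd_k\to\ce$ consists of functors $F$ and $s$ and a $D$-$\Lambda$-bimodule map $K^\vee\to\Hom(s\Lambda,FD)$. Since $K$ is perfect over $D$, such a map is the same as a $\Lambda$-bimodule map
$$\Delta_\Lambda\longrightarrow K\otimes_D\Hom(s\Lambda,FD)\simeq\Hom(s\Lambda,Fk\Lambda)\,.$$
This is a natural transformation $s\to Fk$.
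\end{proof}

\begin{definition}
A category is {\em glued} if it is obtained from $\cl$ by finitely many operations $\cd\mapsto\cd_k$. A $\Lambda$-ring $C$ is {\em presented} if the extension of scalars $\iota:\cl\to\Perf(C)$ admits a factorization
$$\cl\stackrel{u}{\longrightarrow}\cd\stackrel{q}{\longrightarrow}\Perf(C)$$
with $\cd$ glued and $q$ a quotient.
\end{definition}

\begin{remark}\label{localize}
Let $C\to C'$ be a map of $\Lambda$-rings such that $\Perf(C)\to\Perf(C')$ is a quotient. If $C$ is presented, then so is $C'$, by P3). In particular, $\Lambda'$ is presented.
\end{remark}

\begin{proposition}\label{key}
Let $C$ be a presented $\Lambda$-ring and $\alpha:N\to C$ a bimodule map with $N$ cellular. Then $C\dq\alpha$ is presented.
\end{proposition}
\begin{proof}
By lemma~\ref{steps}, we may assume that $N=C\otimes_\Lambda M\otimes_\Lambda C$ is induced. The bimodule $M$ defines a functor $m:\cl\to\cl$, and $\alpha$ amounts to a natural transformation $\alpha:\iota m\to\iota$. By P1), a functor $\Perf(C\dq\alpha)\to\ce$ is a functor $F:\Perf(C)\to\ce$ together with a null-homotopy of $F\alpha$.

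Choose a presentation $\iota\simeq qu$. By P2) and P3), composition with $q$ is a quotient
$$\Fun(\cl,\cd)\longrightarrow\Fun(\cl,\Perf(C))\,.$$
Hence there are a functor $h:\cl\to\cd$ and transformations
$$um\stackrel{w}{\longleftarrow}h\stackrel{a}{\longrightarrow}u$$
such that $qw$ is invertible and $qa\simeq\alpha\circ qw$. Let $k$ be the fiber of $a$, and form $\cd_k$. It carries universal transformations $s\to k\to h$ of functors $\cl\to\cd_k$. Let $\cc$ be the quotient of $\cd_k$ by the thick subcategory generated by $\ker(q)$ and by the cofiber of $s(\Lambda)\to h(\Lambda)$.

By G2), a functor $\cc\to\ce$ consists of:
\begin{itemize}
\item[-] a functor $F:\Perf(C)\to\ce$;
\item[-] a functor $s:\cl\to\ce$ and a transformation $s\to Fqk$ such that the composite $s\to Fqh$ is invertible.
\end{itemize}
The second datum is equivalent to a section of $Fqk\to Fqh$. Since $Fqk$ is the fiber of $Fqa$, such a section is a null-homotopy of $Fqa$. Since $qw$ is invertible, this is a null-homotopy of $F\alpha$.

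We conclude that $\cc\simeq\Perf(C\dq\alpha)$ under $\Perf(C)$. The functors $\cl\xrightarrow{u}\cd\subset\cd_k$ and $\cd_k\to\cc$ form the required presentation.
\end{proof}

\begin{corollary}\label{complexes}
Every finite complex is presented.
\end{corollary}
\begin{proof}
Combine remark~\ref{localize} with proposition~\ref{key}.
\end{proof}

\section{Weak good reduction}

In this section we pass from finite complexes to their retracts and prove the main theorem.

\subsection*{Mapping torus}

Let $C$ be a $\Lambda$-ring and $e:C\to C$ a map of $\Lambda$-rings. We use the same letter for an algebra map and for the corresponding extension of scalars.

\begin{lemma}\label{torus}
Suppose that $C$ is a finite complex. There is a map of $\Lambda$-rings $b:C\to B$, with $B$ presented, such that a functor $\Perf(B)\to\ce$ is the same as a functor $F:\Perf(C)\to\ce$ together with an equivalence $F\simeq Fe$.
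\end{lemma}
\begin{proof}
Let $N$ be obtained from $\Delta_C$ by extending scalars along $e$ on the left and along the identity on the right. It is cellular by remarks~\ref{functorial} and~\ref{cellular}. Hence $T_C(N)$ is presented, by corollary~\ref{complexes} and proposition~\ref{key}.

Let $F:\Perf(C)\to\ce$ be a functor and put $E=\End(FC)$. A transformation $F\to Fe$ is a bimodule map from $\Delta_C$ to $E$, where the left action on $E$ is twisted by $e$. By adjunction, this is a $C$-bimodule map $N\to E$. Thus $\Perf(T_C(N))$ is universal for pairs $(F,\tau:F\to Fe)$.

Take its quotient by the cofiber of the universal map $\tau_C$, and let $B$ be the endomorphism algebra of the image of the free module. Since $C$ generates $\Perf(C)$, a transformation $\tau$ is invertible exactly when $\tau_C$ is. So $B$ has the stated universal property. It is presented by remark~\ref{localize}.
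\end{proof}

\begin{proposition}\label{wall}
Let $A$ be a $\Lambda$-ring which is a retract of a finite complex. If $\Delta_A$ is cellular, then $A$ is presented.
\end{proposition}
\begin{proof}
Choose maps of $\Lambda$-rings $A\xrightarrow{i}C\xrightarrow{r}A$, with $ri\simeq\id$ and $C$ a finite complex. Apply lemma~\ref{torus} to $e=ir$.

For a category $\ce$, consider the space of data
$$G:\Perf(A)\to\ce,\qquad F:\Perf(C)\to\ce,\qquad G\simeq Fi,\qquad F\simeq Gr\,.$$
If we eliminate $G$ by means of the first equivalence, we obtain the space of pairs $(F,\,F\simeq Fir)$. This is the space of functors $\Perf(B)\to\ce$. If we eliminate $F$ by means of the second equivalence, we obtain the space of pairs $(G,\,G\simeq Gri)$. Since $ri\simeq\id$, the functor
$$bi:\Perf(A)\longrightarrow\Perf(B)$$
therefore carries an automorphism $t$, and it is universal among functors out of $\Perf(A)$ equipped with an automorphism.

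The transformation $t-\id$ is a map of $B$-bimodules
$$\beta:B\otimes_A\Delta_A\otimes_AB\longrightarrow B\,.$$
Its source is cellular, because $\Delta_A$ is cellular and $bi$ is a map of $\Lambda$-rings. By proposition~\ref{key}, the $\Lambda$-ring $B\dq\beta$ is presented.

A functor $\Perf(B\dq\beta)\to\ce$ consists of a functor $G:\Perf(A)\to\ce$, an automorphism of $G$, and a homotopy from this automorphism to the identity. For fixed $G$, the last two data form a contractible space. Hence $\Perf(A)\to\Perf(B\dq\beta)$ is an equivalence. It follows that $A\to B\dq\beta$ is an equivalence of $\Lambda$-rings.
\end{proof}

\subsection*{Main theorem}

\begin{theorem}\label{quotient}
Let $\Perf(A)$ be an $R'$-linear category of finite type.
\begin{itemize}
\item[(i)] Suppose that the diagonal class of $A$ factors through a smooth and proper $R$-algebra $\Sigma$. Then there is a quotient $\cd\to\Perf(A)$, where $\cd$ is smooth and proper over $R$ and has a finite semi-orthogonal decomposition into copies of $\Perf(\Sigma)$ and $\Perf(R)$.
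\item[(ii)] Conversely, suppose that $\Perf(A)$ is a quotient of $\Perf(\Sigma)$, with $\Sigma$ smooth and proper over $R$. Then the diagonal class of $A$ factors through $\Sigma$.
\end{itemize}
\end{theorem}
\begin{proof}
By lemma~\ref{retract}, applied with $\Lambda=R$, the algebra $A$ is smooth over $R'$. So its diagonal class is defined.

We start with (i). Write $[\Delta_A]=[Q\otimes_\Sigma P]$. Since $\Sigma$ is proper, $P$ is a perfect right $A$-module and $Q$ is a perfect left $A$-module. Let $Q^\vee$ be the $A$-linear dual of $Q$, and put
$$\widetilde{A}=\End_A(Q^\vee\oplus P\oplus A),\qquad\Lambda=\Sigma\times\Sigma\times R\,.$$
The algebra $\Lambda$ is smooth and proper. The left actions of $\Sigma$ on $Q^\vee$ and on $P$ make $\widetilde{A}$ a $\Lambda$-ring, and $\Perf(\widetilde{A})\simeq\Perf(A)$.

Let $M$ be $\Sigma$, regarded as a $\Lambda$-bimodule through the first projection on the left and the second projection on the right. It is perfect because $\Sigma$ is smooth. Under the Morita equivalence between $\widetilde{A}$ and $A$, the induced bimodule $\widetilde{A}\otimes_\Lambda M\otimes_\Lambda\widetilde{A}$ corresponds to
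$$\Hom_A(Q^\vee,A)\otimes_\Sigma\Hom_A(A,P)\simeq Q\otimes_\Sigma P\,.$$
Thus $[\Delta_{\widetilde{A}}]$ is the class of an object of $\ct(\widetilde{A})$.

The free bimodule $\widetilde{A}\otimes_R\widetilde{A}$ is induced from $\Lambda\otimes_R\Lambda$. Hence every perfect bimodule is a retract of a cellular one, and P4) shows that $\Delta_{\widetilde{A}}$ is cellular. By lemma~\ref{retract} and proposition~\ref{wall}, the $\Lambda$-ring $\widetilde{A}$ is presented. The glued category $\cd$ of a presentation is smooth and proper over $R$. By G1), it has a semi-orthogonal decomposition into copies of
$$\cl\simeq\Perf(\Sigma)\times\Perf(\Sigma)\times\Perf(R)\,.$$

We now prove (ii). By P2), the quotient functor is given by a perfect $\Sigma$-$A$-bimodule $P$. Its $A$-linear dual $P^\vee$ is a perfect $A$-$\Sigma$-bimodule, again by P2). On categories of all modules, the right adjoint $-\otimes_AP^\vee$ of the quotient functor is fully faithful. Hence the counit $P^\vee\otimes_\Sigma P\to\Delta_A$ is an equivalence.
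\end{proof}

\begin{theorem}\label{main}
A smooth and proper $R'$-linear category $\ca$ has weak good reduction over $R$ if and only if $U(\ca)$ is a direct summand of $U(\cs\otimes_RR')$ for some smooth and proper $R$-linear category $\cs$. In that case $\ca$ is admissible in $\cd\otimes_RR'$, where $\cd$ is smooth and proper over $R$ and has a finite semi-orthogonal decomposition into copies of $\cs$ and $\Perf(R)$.
\end{theorem}
\begin{proof}
Suppose that $\ca$ is admissible in $\cd\otimes_RR'$. The inclusion and one of its adjoints exhibit $U(\ca)$ as a direct summand of $U(\cd\otimes_RR')$.

Conversely, suppose that $U(\ca)$ is a direct summand of $U(\cs\otimes_RR')$. The category $\ca$ is of finite type over $R'$ by P2). By remark~\ref{summand} and theorem~\ref{quotient}, there is a quotient $\cd\to\ca$ with $\cd$ as in the statement. Tensoring with $R'$, we obtain a quotient
$$q:\cd\otimes_RR'\longrightarrow\ca$$
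between smooth and proper $R'$-linear categories. By P2), $q$ has a right adjoint, which is fully faithful because $q$ is a quotient. This right adjoint has both adjoints, again by P2). It therefore embeds $\ca$ as an admissible subcategory.
\end{proof}

\subsection*{Applications}

\begin{corollary}
Let $\ca$ and $\ca'$ be smooth and proper $R'$-linear categories, with $U(\ca)$ a direct summand of $U(\ca')$. If $\ca'$ has weak good reduction over $R$, then so does $\ca$.
\end{corollary}
\begin{proof}
The criterion of theorem~\ref{main} passes to direct summands.
\end{proof}

\begin{corollary}\label{tate}
Let $X$ be a smooth projective variety over $\mathbb{Q}$ whose integral Chow motive is a direct sum of Lefschetz motives. Then $\Perf(X)$ is admissible in $\cd\otimes\mathbb{Q}$, for a smooth and proper spectral category $\cd$ with a full exceptional collection.
\end{corollary}
\begin{proof}
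By proposition~\ref{chow}, the motive $U(\Perf(X))$ is a direct summand of $U(\Perf(\mathbb{Q}))^{\oplus n}$ for some $n$. Apply theorem~\ref{main} with $\cs=\Perf(\mathbb{S})^n$.
\end{proof}

\begin{corollary}\label{dedekind}
Let $R$ be a Dedekind domain with field of fractions $K$, and let $X$ be a smooth projective $K$-variety. Suppose that the integral Chow motive of $X$ is a direct summand of a finite sum of Tate twists of motives of generic fibers of smooth projective $R$-schemes $\cy_i$. Then $\Perf(X)$ has weak good reduction over $R$.
\end{corollary}
\begin{proof}
The category $\cs=\prod_i\Perf(\cy_i)$ is smooth and proper over $R$. Apply proposition~\ref{chow} and theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{curves}
With $R$ and $K$ as above, let $X$ be a smooth projective geometrically connected curve over $K$ with a rational point. If the Jacobian $J$ of $X$ extends to an abelian scheme over $R$, then $\Perf(X)$ has weak good reduction over $R$.
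\end{corollary}
\begin{proof}
In $K_0(X\times X)$ we have $[\co_\Delta]=[\co]-[\co(-\Delta)]$. The correspondence $[\co]$ factors through a point.

Let $j:X\to J$ be the Abel--Jacobi map and $\mathcal{P}$ the universal line bundle on $X\times J$. The line bundles $\co(-\Delta)$ and $(\id\times j)^*\mathcal{P}^{-1}$ differ by an external product of line bundles on $X$. Hence the correspondence $[\co(-\Delta)]$ factors through $J$.

So $U(\Perf(X))$ is a direct summand of $U(\Perf(K))\oplus U(\Perf(J))$, and theorem~\ref{main} applies.
\end{proof}

\begin{remark}
Abelian varieties with complex multiplication acquire good reduction everywhere over a number field \cite{ST}. Hence every Fermat curve has weak good reduction over the full ring of integers of a suitable number field.
\end{remark}

Our last application needs no hypothesis on the motive.

\begin{corollary}
Let $X$ be any smooth variety over $\mathbb{Q}$. Then $\Perf(X\times\mathbb{A}^1)$ is a quotient of a smooth and proper spectral category with a full exceptional collection.
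\end{corollary}
\begin{proof}
By the theorems of Nagata and Hironaka, $X\times\mathbb{A}^1$ is open in a smooth proper variety $Y$. Hence $\Perf(X\times\mathbb{A}^1)$ is the quotient of $\Perf(Y)$ by a single object, namely a generator of the complexes supported on the complement \cite[6.8]{Rouquier}. It is thus a pushout of categories of finite type, and so it is of finite type over $\mathbb{Q}$.

The diagonal of $\mathbb{A}^1$ is cut out by one function, so its class in $K_0(\mathbb{A}^2)$ is zero. The diagonal class of $X\times\mathbb{A}^1$ is an external product with this class, and so it is zero as well. Apply theorem~\ref{quotient} with $\Sigma=\mathbb{S}$ and $P=Q=0$.
\end{proof}

\appendix
\section{From Chow motives to non-commutative motives}

In this appendix we recall the standard filtration argument which transfers direct summands from Chow groups to $K$-theory without denominators; compare \cite{GO}.

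\begin{proposition}\label{chow}
Let $X,Y_1,\ldots,Y_n$ be connected smooth projective varieties over a field. Suppose that the integral Chow motive of $X$ is a direct summand of $\bigoplus_iM(Y_i)(m_i)$. Then $U(\Perf(X))$ is a direct summand of $\bigoplus_iU(\Perf(Y_i))$.
\end{proposition}
\begin{proof}
Put $d=\dim X$. By hypothesis there are cycles $\alpha_i\in CH^{a_i}(X\times Y_i)$ and $\beta_i\in CH^{b_i}(Y_i\times X)$, with $a_i+b_i=d+\dim Y_i$, such that $\sum_i\beta_i\circ\alpha_i$ is the class of the diagonal.

Let $F^\bullet$ be the filtration of $K_0$ by codimension of support. On smooth projective varieties it is compatible with products, pull-backs and push-forwards. So are the surjections $CH^j\to F^j/F^{j+1}$ given by $[Z]\mapsto[\co_Z]$; see \cite[15.1.5]{Fulton}. Choose lifts $\widetilde{\alpha}_i\in F^{a_i}$ and $\widetilde{\beta}_i\in F^{b_i}$. Then
$$\sum_i\widetilde{\beta}_i\circ\widetilde{\alpha}_i=[\co_\Delta]-\nu,\qquad\nu\in F^{d+1}K_0(X\times X)\,.$$
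The $m$-fold composite of $\nu$ lies in $F^{d+m}K_0(X\times X)$, which vanishes for $m>d$. Hence $[\co_\Delta]-\nu$ is an automorphism of $U(\Perf(X))$. It follows that the morphism $(\widetilde{\alpha}_i)_i$ is a split monomorphism.
\end{proof}

\end{document}
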